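\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{titlesec}
\titleformat{\section}[block]
  {\normalfont\normalsize\scshape\centering}{\thesection.}{0.5em}{}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pois}{Pois}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\Ee}{\mathbb E}
\newcommand{\dto}{\Rightarrow}

\title{Gaussian Limits for Randomized Symmetric-Group\\
Representations by Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

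\begin{document}
\maketitle

\begin{abstract}
Evaluate a real orthogonal representation of $S_n$ at a uniform
permutation, and conjugate the result by an independent Haar-orthogonal
matrix. Guo recently proved that the centered, Frobenius-normalized linear
statistics of this matrix all have a universal Gaussian limit precisely
when the trivial and sign representations make up a vanishing fraction of
the dimension, and that the limit then holds conditionally on the
permutation. We give a short, self-contained proof of the full theorem.
One integration-by-parts formula yields an approximate Stein identity and
also bounds its remainder. This replaces the Weingarten calculus, the
cumulant estimates, and the exact variance formula of the original proof.
Necessity follows from Fatou's lemma for a single matrix entry. The
argument also gives an explicit rate of convergence in total variation.
\end{abstract}

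\section{Introduction}\label{sec:introduction}

A matrix written in a uniformly random basis keeps the same law when the
basis is rotated a little further. Differentiating in the angle of
rotation gives a formula for integration by parts. The Gaussian law is
characterized by a formula of the same kind. We will compare the two
directly, and so prove a central limit theorem for randomized
representation matrices without computing their moments.

Tsou \cite[Theorem~3.2]{Tsou} found that a linear statistic of a uniform
permutation matrix in a random basis converges to the sum of a scaled
Poisson variable and an independent Gaussian. He asked what happens for
other representations of $S_n$. Guo \cite{Guo} settled the centered form
of this question for all real representations. Our purpose is to give a
simpler proof of Guo's theorem.

Fix representations $\rho_n:S_n\to\mathrm O(d_n)$ with $d_n\to\infty$.
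Write $\chi_n$ for the character of $\rho_n$, and $t_n$ for the sum of the
multiplicities of its trivial and sign constituents. Take $\sigma_n$
uniform on $S_n$ and $O_n$ Haar on $\mathrm O(d_n)$, independently.
Throughout, $\|A\|=(\Tr AA^T)^{1/2}$ is the Frobenius norm, $E_{ij}$ is a
matrix unit, and $G$ is a standard Gaussian variable independent of
everything else. A \emph{test sequence} consists of deterministic real
$d_n\times d_n$ matrices $A_n$ with
\begin{equation}
 \frac{\|A_n\|^2}{d_n}\longrightarrow1,\qquad
 s_n=\frac{\Tr A_n}{d_n}\longrightarrow s.
 \label{eq:test}
\end{equation}
The randomized matrix, the statistic, and the centered statistic are
\[
 M_n=O_n\rho_n(\sigma_n)O_n^T,\qquad T_n=\Tr(A_nM_n),\qquad
 X_n=T_n-s_n\chi_n(\sigma_n).
\]
The main theorem of \cite{Guo} is the following.

\begin{mainthm}[Guo; Theorem~\ref{thm:criterion} below]\label{thm:A}
We have $X_n\dto N(0,1-s^2)$ for every test sequence if and only if
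$t_n/d_n\to0$. In that case, for each $u\in\R$,
\[
 \Ee[e^{iuX_n}\mid\sigma_n]\longrightarrow e^{-u^2(1-s^2)/2}
 \quad\text{in $L^1$ and in probability},
\]
and $(U_n,X_n)\dto(U,\sqrt{1-s^2}\,G)$ whenever $U_n$ is a
$\sigma_n$-measurable vector of fixed dimension with $U_n\dto U$.
\end{mainthm}

Restoring the centering term gives Guo's second theorem.

\begin{mainthm}[Guo; Theorem~\ref{thm:uncentered} below]\label{thm:B}
Given a real random variable $\Xi$, we have
$T_n\dto s\Xi+\sqrt{1-s^2}\,G$ for every test sequence if and only if
$\chi_n(\sigma_n)\dto\Xi$.
\end{mainthm}

Here is the idea of the proof. Let $M$ be a Haar conjugate of a fixed
$B\in\mathrm O(N)$, and let $C$ be traceless with $\|C\|=1$. We define a
divergence for matrix-valued functions of $M$. For the words in $C$ and
$M$ that we need, the divergence is roughly $N$ times the trace.
Integrating by parts with the word $CM$ shows that $\sqrt N\Tr(CM)$ nearly
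satisfies Stein's identity. The main error is the trace of
\[
 V=CMCM+CMC^TM^T-C^2M^2.
\]
Integrating by parts with $V$ itself shows that this trace is small
whenever $\Tr B/N$ and $\Tr(B^2)/N$ are small. For $B=\rho_n(\sigma_n)$,
these two traces are controlled by Guo's tensor-square argument
\cite[Propositions~2.13--2.14]{Guo}. That argument is already short. We
keep it, and prove what we need of it in
Proposition~\ref{prop:characters}.

The tools have a long history. Stein \cite{Stein} brought small rotations
into normal approximation on the orthogonal group. E.~Meckes developed the
method for linear functions of a Haar matrix \cite{MeckesLinear} and for
eigenfunctions of the Laplacian \cite{MeckesEigen}. The closest precedent
for our analytic estimate is due to E.~Meckes and M.~Meckes
\cite[Theorem~1]{MeckesMeckes}, who use Stein's method to bound the
distance from $\Tr(AOBO^T)$ to a Gaussian when $A$ and $B$ are symmetric.
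Here neither matrix need be symmetric. Our integration-by-parts formula is
a Schwinger--Dyson equation; see \cite{CGM} and
\cite[Theorem~7.1]{Chatterjee} for such equations, and
\cite{GuionnetNovak} for their use in central limit theorems. Turning
Stein's identity into a differential equation for the characteristic
function is Tikhomirov's device \cite{Tikhomirov}. For unitary
conjugation, Benaych-Georges, C\'ebron, and Rochet \cite{BCR} treat
Frobenius-normalized tests by Weingarten calculus.

The only earlier proof of Theorem~\ref{thm:A} that we know is Guo's. Ours
is simpler in the following ways.
\begin{enumerate}
\item[(i)] \emph{No moment expansion.}
Guo derives an exact variance formula from the representation theory of
$\mathrm O(N)$, estimates the Weingarten function, compares moments of
every order with those of a Gaussian quadratic form, and passes to
cumulants \cite[Proposition~2.1--Theorem~2.9]{Guo}. In place of all this
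we use Haar invariance, the product rule, and Cauchy--Schwarz.
\item[(ii)] \emph{Immediate conditioning.}
Our estimate is an inequality for every $A$ and every orthogonal $B$. We
can therefore substitute a random matrix for $B$, without the subsequence
and renormalization arguments of \cite[Theorem~2.10]{Guo}.
\item[(iii)] \emph{Necessity without uniform integrability.}
Guo's converse uses a uniform fourth-moment bound. A one-sided estimate
for the second moment of one entry turns out to be enough.
\item[(iv)] \emph{Only textbook input.}
From character theory we use orthogonality and the Frobenius--Schur
indicator. An elementary observation replaces the sharp minimum-degree
theorem for $S_n$.
\end{enumerate}
We also obtain a rate of convergence, which \cite{Guo} does not provide.

Section~\ref{sec:gaussian} proves Theorems~\ref{thm:A} and~\ref{thm:B} and
then records the rate. For completeness, Section~\ref{sec:laws} recovers
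the explicit laws of \cite[Theorem~C]{Guo} from classical character
formulas, along the same lines as Guo. Nothing in
Section~\ref{sec:gaussian} depends on it.

\section{Gaussian approximation and the multiplicity criterion}
\label{sec:gaussian}

We start with one deterministic matrix; the symmetric group enters only in
Proposition~\ref{prop:characters}. Fix $N\ge2$ and $B\in\mathrm O(N)$, and
put
\[
 M=OBO^T,\qquad \delta(B)=\frac{2|\Tr B|+|\Tr(B^2)|}{N},\qquad
 \eta(B)=\delta(B)+\frac{12}{\sqrt N},
\]
where $O$ is Haar on $\mathrm O(N)$. Fix also a real matrix $C$ with
$\Tr C=0$ and $\|C\|=1$. Call a matrix $L$ a \emph{quadratic word} if it
is a product, in any order, of orthogonal matrices and exactly two factors
from $\{C,C^T\}$. Cutting $L$ between those two factors writes it as a
product of two matrices of norm one. Hence Cauchy--Schwarz gives
\begin{equation}
 \|L\|\le1,\qquad|\Tr L|\le1.
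 \label{eq:word}
\end{equation}

For a skew-symmetric matrix $K$ and a $C^1$ function $F$ on
$\mathrm O(N)$, define
\[
 \partial_KF(M)=\frac{d}{dt}\Big|_{t=0}F(e^{-tK}Me^{tK}).
\]
This derivative is linear in $K$ and obeys the product rule. Moreover,
$\partial_KM=MK-KM$, and the same formula holds with $M^T$ or $M^2$ in
place of $M$. For a matrix-valued function $W$ of $M$, define
\[
 \dv W=\sum_{i,j=1}^N\partial_{K_{ij}}W_{ij},\qquad K_{ij}=E_{ij}-E_{ji}.
\]
Since $(PK_{ij}Q)_{ij}=P_{ii}Q_{jj}-P_{ij}Q_{ij}$, we can compute
divergences by the following rule:
\begin{equation}
 \text{a term $PKQ$ of $\partial_KW$ contributes }
 \Tr P\,\Tr Q-\Tr(PQ^T)\text{ to }\dv W.
 \label{eq:rule}
\end{equation}

\begin{lemma}[Integration by parts]\label{lem:parts}
If $F$ and $W$ are $C^1$ functions of $M$, with scalar and real matrix
values respectively, then
\[
 \Ee[F\dv W]=\Ee\bigl[\,\partial_KF\big|_{K=W^T-W}\bigr].
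\]
\end{lemma}

\begin{proof}
For fixed skew-symmetric $K$, the matrix $e^{-tK}Me^{tK}$ has the same law
as $M$. Differentiating at $t=0$ gives
$\Ee\,\partial_{K_{ij}}(FW_{ij})=0$. Apply the product rule, sum over
$i,j$, and use $\sum_{i,j}W_{ij}K_{ij}=W-W^T$.
\end{proof}

We apply the lemma first with $W=CM$. Set
\begin{gather*}
 Y=\Tr(CM),\qquad \widetilde Y=\Tr(CM^T)=\Tr(C^TM),\\
 V=CMCM+CMC^TM^T-C^2M^2,\qquad R=\Tr V.
\end{gather*}
By \eqref{eq:word}, $\|V\|\le3$ and $|R|\le3$.

\begin{lemma}\label{lem:stein}
For every $C^1$ function $f:\R\to\mathbb C$,
\begin{equation}
 \Ee\bigl[\bigl((N-1)Y+\widetilde Y\bigr)f(Y)\bigr]
 =\Ee\bigl[(1-R)f'(Y)\bigr].
 \label{eq:stein}
\end{equation}
In particular, $\Ee Y^2\le6$ and $\Ee\widetilde Y^2\le6$.
\end{lemma}

\begin{proof}
We have $\partial_K(CM)=CMK-CKM$. Since $\Tr C=0$, rule \eqref{eq:rule}
gives $\dv(CM)=(N-1)Y+\widetilde Y$. Also
$\partial_KY=\Tr(K(CM-MC))$. At $K=M^TC^T-CM$, this equals
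\[
 1-\Tr(M^TC^TMC)-\Tr(CMCM)+\Tr(CM^2C)=1-R,
\]
because a trace is unchanged by transposition and by cyclic permutation.
Thus \eqref{eq:stein} is Lemma~\ref{lem:parts} with $F=f(Y)$ and $W=CM$.

Now take $f(y)=y$. As $|Y|,|\widetilde Y|\le\|C\|\|M\|=\sqrt N$, we get
$(N-1)\Ee Y^2\le N+4$, so $\Ee Y^2\le6$. Replacing $C$ by $C^T$ gives the
bound for $\widetilde Y$.
\end{proof}

To see that $R$ is small, we apply Lemma~\ref{lem:parts} again, with
$W=V$.

\begin{lemma}\label{lem:remainder}
We have $\Ee|R|\le\eta(B)$.
\end{lemma}

\begin{proof}
The product rule gives
\begin{align*}
 \partial_K(CMCM)&=CM\,K\,CM-C\,K\,MCM+CMCM\,K-CMC\,K\,M,\\
 \partial_K(CMC^TM^T)&=CM\,K\,C^TM^T-C\,K\,MC^TM^T\\
   &\qquad+CMC^TM^T\,K-CMC^T\,K\,M^T,\\
 \partial_K(C^2M^2)&=C^2M^2\,K-C^2\,K\,M^2.
\end{align*}
Thus $\partial_KV$ has ten terms $\pm PKQ$, and in each of them both
$PQ^T$ and $QP$ are quadratic words. By \eqref{eq:rule} and $\Tr C=0$,
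\[
 \dv V=NR+2Y^2-\Tr(CMC+CMC^T)\Tr B+\Tr(C^2)\Tr(B^2)+\theta,
\]
where $\theta$ is the sum of the ten terms $\mp\Tr(PQ^T)$. Similarly,
$\partial_KR$ is the sum of the ten terms $\pm\Tr(KQP)$. Therefore
\eqref{eq:word} gives
\[
 |\dv V-NR|\le N\delta(B)+2Y^2+10,\qquad |\partial_KR|\le10\|K\|.
\]
Since $\|V^T-V\|\le6$, Lemma~\ref{lem:parts} with $F=R$ and $W=V$ shows
that $\Ee[R\dv V]\le60$. Using $|R|\le3$ and $\Ee Y^2\le6$, we obtain
\[
 N\,\Ee R^2\le60+N\delta(B)\,\Ee|R|+3(12+10).
\]
Hence $r=\Ee|R|$ satisfies $r^2\le\delta(B)r+126/N$, which implies
$r\le\delta(B)+12/\sqrt N$.
\end{proof}

\begin{theorem}[Gaussian approximation for a fixed matrix]\label{thm:fixed}
Let $A$ be any real $N\times N$ matrix. Put $a=\Tr A/N$,
$v=(\|A\|^2/N-a^2)^{1/2}$, and $X=\Tr(AOBO^T)-a\Tr B$. Then, for all
$u\in\R$,
\[
 \bigl|\Ee e^{iuX}-e^{-u^2v^2/2}\bigr|\le(1+|u|v)\,\eta(B).
\]
\end{theorem}

\begin{proof}
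Write $A-aI=v\sqrt N\,C$ with $\Tr C=0$ and $\|C\|=1$; if $v=0$, any such
$C$ will do. Then $X=vZ$, where $Z=\sqrt N\,Y$. Taking $f(y)=g(\sqrt N y)$
in \eqref{eq:stein} and dividing by $\sqrt N$ gives
\[
 \Ee[Zg(Z)-g'(Z)]=N^{-1/2}\,\Ee[(Y-\widetilde Y)g(Z)]-\Ee[Rg'(Z)].
\]
Since $\Ee|Y-\widetilde Y|\le2\sqrt6<5$, Lemma~\ref{lem:remainder} yields
\begin{equation}
 \bigl|\Ee[Zg(Z)-g'(Z)]\bigr|
 \le\frac5{\sqrt N}\sup|g|+\eta(B)\sup|g'|.
 \label{eq:approx-stein}
\end{equation}
For $g(z)=e^{iuz}$, this shows that $\phi(u)=\Ee e^{iuZ}$ satisfies
$|\phi'(u)+u\phi(u)|\le(1+|u|)\eta(B)$. Integrating the derivative of
$e^{u^2/2}\phi(u)$, we find that for $u\ge0$,
\[
 |\phi(u)-e^{-u^2/2}|
 \le\eta(B)\int_0^u(1+w)e^{(w^2-u^2)/2}\,dw\le(1+u)\,\eta(B).
\]
Complex conjugation handles $u<0$. Finally, replace $u$ by $uv$.
\end{proof}

This completes the analytic part. It remains to estimate the two traces in
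$\eta(B)$ when $B=\rho_n(\sigma_n)$. Write
\[
 \beta_n=\frac{\chi_n(\sigma_n)}{d_n},\qquad
 \tau_n=\frac{\chi_n(\sigma_n^2)}{d_n},\qquad
 \eta_n=\eta(\rho_n(\sigma_n))=2|\beta_n|+|\tau_n|+\frac{12}{\sqrt{d_n}}.
\]
The next proof is Guo's, with a weaker, standard bound on degrees in place
of the sharp one.

\begin{proposition}\label{prop:characters}
For $n\ge5$ and $D=\lfloor n/2\rfloor$,
\[
 \frac{t_n}{d_n}\le2\,\Ee|\beta_n|,\qquad
 \Ee\beta_n^2\le\Bigl(\frac{t_n}{d_n}+\frac1D\Bigr)^2,\qquad
 \Ee\tau_n^2\le2\,\Ee\beta_n^2+\frac1D.
\]
\end{proposition}

\begin{proof}
Every nontrivial normal subgroup of $S_n$ contains the alternating group.
Hence a complex irreducible representation other than the trivial and sign
representations is faithful. In such a representation, $D$ disjoint
transpositions generate $2^D$ distinct matrices, which are simultaneously
diagonalizable with eigenvalues $\pm1$. Its dimension is therefore at
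least $D$.

For a character $\psi$ of degree $d$, let $m(\psi)$ count its irreducible
constituents with multiplicity, and let $t(\psi)$ count the trivial and
sign constituents. The degree bound and character orthogonality give
\[
 m(\psi)\le t(\psi)+\frac dD,\qquad
 t(\psi)=\Ee[(1+\sgn\sigma_n)\psi(\sigma_n)]\le2\,\Ee|\psi(\sigma_n)|,
\]
and $\Ee\,\psi(\sigma_n)^2\le m(\psi)^2$, since the left side is the sum
of the squared multiplicities. Taking $\psi=\chi_n$ proves the first two
claims.

By the Frobenius--Schur theorem \cite[Section~13.2]{Serre}, the mean of an
irreducible character at $\sigma_n^2$ lies in $\{-1,0,1\}$. Thus
$\Ee\,\psi(\sigma_n^2)\le m(\psi)$. Apply this to $\psi=\chi_n^2$, the
character of $\rho_n\otimes\rho_n$, to get
\[
 \Ee\,\chi_n(\sigma_n^2)^2\le m(\chi_n^2)
 \le2\,\Ee\,\chi_n(\sigma_n)^2+\frac{d_n^2}D.\qedhere
\]
\end{proof}

We can now prove Theorem~\ref{thm:A}. Condition (d) below shows in
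addition that a single entry decides the question for all tests.

\begin{theorem}[The multiplicity criterion]\label{thm:criterion}
The following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] $t_n/d_n\to0$.
\item[\textup{(b)}] For every test sequence and every $u\in\R$, the
conditional expectation $\Ee[e^{iuX_n}\mid\sigma_n]$ tends to
$e^{-u^2(1-s^2)/2}$ in $L^1$, and hence in probability.
\item[\textup{(c)}] For every test sequence, $X_n\dto N(0,1-s^2)$.
\item[\textup{(d)}] $\sqrt{d_n}\,(M_n)_{12}\dto N(0,1)$.
\end{enumerate}
When they hold, $(U_n,X_n)\dto(U,\sqrt{1-s^2}\,G)$ for all
$\sigma_n$-measurable vectors $U_n\dto U$ of fixed dimension.
\end{theorem}

\begin{proof}
Assume (a). Proposition~\ref{prop:characters} gives $\Ee\eta_n\to0$, and
\eqref{eq:test} gives
$v_n:=(\|A_n\|^2/d_n-s_n^2)^{1/2}\to\sqrt{1-s^2}$. Since $O_n$ is
independent of $\sigma_n$, Theorem~\ref{thm:fixed} shows that
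\[
 \bigl|\Ee[e^{iuX_n}\mid\sigma_n]-e^{-u^2v_n^2/2}\bigr|
 \le(1+|u|v_n)\,\eta_n.
\]
This proves (b).

Assume (b). Conditioning on $\sigma_n$ gives
\[
 \Ee[\zeta_ne^{iuX_n}]-e^{-u^2(1-s^2)/2}\,\Ee\zeta_n\longrightarrow0,
\]
uniformly over $\sigma_n$-measurable $\zeta_n$ with $|\zeta_n|\le1$. By
L\'evy's continuity theorem, the choice $\zeta_n=1$ gives (c), and the
choices $\zeta_n=e^{iw\cdot U_n}$ give the joint limit. Statement (d) is
the case $A_n=\sqrt{d_n}\,E_{21}$ of (c).

Finally, assume (d). The squares of all entries of $M_n$ sum to $d_n$. By
Cauchy--Schwarz, the diagonal contributes at least
$(\Tr M_n)^2/d_n=d_n\beta_n^2$ to this sum. The $d_n(d_n-1)$ off-diagonal
entries have a common law, as we see by conjugating with permutation
matrices. Hence
\[
 (d_n-1)\,\Ee(M_n)_{12}^2\le1-\Ee\beta_n^2.
\]
By (d) and Fatou's lemma for convergence in distribution, the left side
has lower limit at least one. Therefore $\Ee\beta_n^2\to0$, and
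$t_n/d_n\le2\,\Ee|\beta_n|\to0$.
\end{proof}

The proofs of (b) and of the joint limit used the representation only
through $\Ee\eta_n\to0$. They apply unchanged to any random orthogonal
matrices, independent of $O_n$, whose two normalized traces tend to zero
in probability. So we also recover the general conditional theorem
\cite[Theorem~2.10]{Guo}.

\begin{theorem}[Uncentered limits]\label{thm:uncentered}
The convergence $\chi_n(\sigma_n)\dto\Xi$ is equivalent to
$T_n\dto s\Xi+\sqrt{1-s^2}\,G$ for every test sequence.
\end{theorem}

\begin{proof}
If $\chi_n(\sigma_n)\dto\Xi$, then $\beta_n\to0$ in probability. As
$|\beta_n|\le1$, we get $t_n/d_n\le2\,\Ee|\beta_n|\to0$. Apply
Theorem~\ref{thm:criterion} with $U_n=\chi_n(\sigma_n)$, and recall that
$T_n=s_nU_n+X_n$. For the converse, the test $A_n=I$ has $s=1$ and
$T_n=\chi_n(\sigma_n)$.
\end{proof}

A different choice of $g$ in \eqref{eq:approx-stein} makes both the
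Gaussian limit and the independence quantitative.

\begin{corollary}\label{cor:rate}
Let $n\ge5$ and $d_n\ge2$. For any real matrix $A_n$, with
$v_n=(\|A_n\|^2/d_n-s_n^2)^{1/2}$,
\[
 d_{\mathrm{TV}}\bigl((\sigma_n,X_n),(\sigma_n,v_nG)\bigr)
 \le\frac{12\,t_n}{d_n}+\frac{24}{\sqrt n}+\frac{36}{\sqrt{d_n}}.
\]
\end{corollary}

\begin{proof}
For continuous $h:\R\to[0,1]$, Stein's equation
$g'(z)-zg(z)=h(z)-\Ee h(G)$ has a $C^1$ solution with
$\sup|g|\le\sqrt{\pi/2}$ and $\sup|g'|\le2$ \cite[Lemma~2.4]{CGS}. Thus
\eqref{eq:approx-stein} gives $d_{\mathrm{TV}}(Z,G)\le3\eta(B)$.
Conditioning on $\sigma_n$ bounds the distance in the statement by
$3\,\Ee\eta_n$. By Proposition~\ref{prop:characters} and $D\ge2n/5$,
\[
 \Ee\bigl[2|\beta_n|+|\tau_n|\bigr]
 \le(2+\sqrt2)\Bigl(\frac{t_n}{d_n}+\frac1D\Bigr)+\frac1{\sqrt D}
 \le\frac{4t_n}{d_n}+\frac8{\sqrt n}.\qedhere
\]
\end{proof}

\section{Explicit character laws}\label{sec:laws}

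Theorem~\ref{thm:uncentered} leaves only the law of the character to be
found. We close by recalling how this is done for the families in
\cite[Theorem~C]{Guo}.

Let $S^\lambda$ be the irreducible representation indexed by
$\lambda\vdash n$, with character $\chi^\lambda$. Write $\lambda'$ for the
transposed partition and $h(\lambda)=\lambda_1+\lambda_1'-1$ for the
largest hook length. For a fixed partition $\mu$, put
$\mu[n]=(n-|\mu|,\mu_1,\mu_2,\ldots)$ and
\[
 q_\mu(x)=\sum_{\nu}(-1)^{|\mu|-|\nu|}\sum_{\alpha\,\vdash|\nu|}
 \chi^\nu(\alpha)\prod_{j\ge1}\binom{x_j}{m_j(\alpha)}.
\]
Here $\nu$ runs over the partitions obtained from $\mu$ by deleting at
most one box from each row, and $m_j(\alpha)$ counts the parts of $\alpha$
equal to $j$. Let $c_j(\sigma)$ count the $j$-cycles of $\sigma$. We use
three classical facts.
\begin{enumerate}
\item[(F1)] For $n\ge2|\mu|$, we have
$\chi^{\mu[n]}(\sigma)=q_\mu(c_1(\sigma),c_2(\sigma),\ldots)$. Also
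$\chi^{\lambda'}=\sgn\cdot\,\chi^\lambda$
\cite[Examples~I.7.14 and~I.7.2]{Macdonald}.
\item[(F2)] If $\sigma$ has a cycle longer than $h(\lambda)$, then
$\chi^\lambda(\sigma)=0$. Indeed, $\lambda$ has no border strip of that
length, so the Murnaghan--Nakayama sum \cite[Example~I.7.5]{Macdonald} is
empty.
\item[(F3)] For fixed $k$, the vector $(c_j(\sigma_n))_{j\le k}$ converges
in law to $(\xi_j)_{j\le k}$, where the $\xi_j\sim\Pois(1/j)$ are
independent \cite{ArratiaTavare}.
\end{enumerate}

\begin{theorem}[Guo]\label{thm:laws}
Fix a finite set $\mathcal T$ of partitions and integers
$a_\mu,b_\mu\ge0$. Suppose that $d_n\to\infty$ and, for large $n$,
\[
 \rho_n\cong\bigoplus_{\mu\in\mathcal T}(S^{\mu[n]})^{\oplus a_\mu}
 \oplus\bigoplus_{\mu\in\mathcal T}(S^{(\mu[n])'})^{\oplus b_\mu}
 \oplus\pi_n,
\]
where every constituent $S^\lambda$ of $\pi_n$ has
$h(\lambda)\le H_n=o(n)$. Let $\varepsilon$ be a uniform sign independent
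of $\xi=(\xi_j)$. Then
\[
 \chi_n(\sigma_n)\dto\Xi=\sum_{\mu\in\mathcal T}
 (a_\mu+\varepsilon b_\mu)\,q_\mu(\xi),
\]
and $T_n\dto s\Xi+\sqrt{1-s^2}\,G$ for every test sequence.
\end{theorem}

\begin{proof}
The cycle of $\sigma_n$ through a given label has length uniform on
$\{1,\ldots,n\}$. By (F2), the character of $\pi_n$ therefore vanishes at
$\sigma_n$ with probability at least $1-H_n/n$.

Fix $k\ge1$ with $k\ge|\mu|$ for all $\mu\in\mathcal T$, and write
$c=(c_1,\ldots,c_k)$. The permutation $\sigma_n'=\sigma_n\circ(1\,2)$ is
uniform and has the opposite sign to $\sigma_n$. We have
$c(\sigma_n')=c(\sigma_n)$ unless $1$ or $2$ lies in a cycle of length at
most $k$ in one of these two permutations. That event has probability at
most $4k/n$. Hence $\Ee[\sgn(\sigma_n)f(c(\sigma_n))]\to0$ for every
bounded $f$. Together with (F3), this gives
$(c(\sigma_n),\sgn\sigma_n)\dto((\xi_j)_{j\le k},\varepsilon)$. Now (F1)
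gives the limit of the character, and Theorem~\ref{thm:uncentered} gives
the limit of $T_n$.
\end{proof}

For a single irreducible summand of each of the three types, $\Xi$ is
$q_\mu(\xi)$, $\varepsilon q_\mu(\xi)$, or $0$, respectively. For
permutation matrices, $\Xi=\xi_1$, which is Tsou's theorem.

\end{document}
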